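\documentclass[aps,amsmath,amssymb,prd,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ct}{\tilde C}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\del}{\partial}
\newcommand{\w}{\wedge}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Dirac strings on closed three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The straight Dirac string of Cownden and Frey separates the gauge field from a monopole classically, in flat space, and subject to Dirac's veto. We achieve this separation for any neutral system of dyons with smooth cores on any closed oriented three-manifold $M$, without a veto, and we quantize it. A quantization exists exactly when the Dirac pairings are integers, but its wavefunction is generally not a scalar. If $D$ is the greatest common divisor of the pairings, the least number of components in an Abelian quantization is the order of the group $D\,\mathrm{Tor}H_1(M;\Z)$. For $D\neq0$, a single-valued string and a scalar wavefunction exist together if and only if $D\,H_1(M;\Z)=0$.
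\end{abstract}

\maketitle

\section{Introduction}

When a monopole moves, the Bianchi identity forces the electromagnetic field to move with it. The two must be disentangled before either can be varied or quantized. Several approaches address parts of this problem:
\begin{itemize}
\item Dirac \cite{Dirac} attached an arbitrary string to the monopole and forbade charges to touch it. This veto persists in the duality-symmetric action of \cite{DGHT}, and Hull \cite{Hull} has interpreted it in terms of an anomaly. In flat space it can be avoided by actions defined modulo $2\pi$ \cite{WuYang,BP,LM}.

\item Cownden and Frey \cite{CF} made the string a function of the monopole position, namely the straight segment to a fixed reference monopole; Frey \cite{Frey} extended the formalism to branes. Their equations of motion still require the veto, and they leave the quantum theory open. They propose geodesic strings for compact spaces. That rule can only be local, since a continuous choice of path from a fixed point to every point would contract a closed manifold.

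\item The quantum mechanics of dyons in $\R^3$, without photons, uses a line bundle over the configuration space \cite{FS,MT}. It exists when the Dirac--Schwinger--Zwanziger condition holds \cite{Schwinger,Zwanziger}.

\item On general manifolds, Freed \cite{Freed} formulated the action and its anomaly for given smooth currents using differential cohomology. Freed, Moore and Segal \cite{FMS}, following \cite{GRW}, quantized the source-free field and found that electric and magnetic torsion fluxes fail to commute.
\end{itemize}

Here we treat dynamical dyons and photons together, with no restriction on the topology. Space is a closed, connected, oriented Riemannian three-manifold $M$, with first Betti number $b_1$ and torsion group $T=\mathrm{Tor}H_1(M;\Z)$. It contains $N$ distinguishable, spinless, nonrelativistic dyons with smooth cores. Their charges $\gamma_a=(e_a,g_a)$ are nonzero and sum to zero, as the Gauss laws require. Their Dirac pairings are
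\begin{equation}
D_{ab}=\frac{\br{\gamma_a,\gamma_b}}{2\pi}=\frac{e_ag_b-g_ae_b}{2\pi}\ .
\end{equation}
We prove the following.
\begin{enumerate}
\item There is a smooth string prescription covering all configurations. It can be single valued if and only if $b_1=0$, and otherwise it lives on an explicit cover of the configuration space. Every such string gives an action for the Maxwell and Lorentz equations with no veto.

\item A quantization, in the sense of section \ref{s:quant}, exists if and only if every $D_{ab}$ is an integer. Each quantization has a nonnegative self-adjoint Hamiltonian that generates these equations. Up to unitary equivalence, the Hamiltonian does not depend on the string.

\item Let $D=\gcd D_{ab}$ and $DT=\{D\theta:\theta\in T\}$. In every quantization, the number of components of the wavefunction is a multiple of the exponent of $DT$. In an Abelian quantization, meaning that the holonomies of each single dyon commute, it is a multiple of $|DT|$. There is an Abelian quantization with exactly $|DT|$ components.
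\end{enumerate}
For instance, dyons with the minimal Dirac pairing on the lens space $L(p,q)$ need $p$ components. The main step is the period formula (\ref{period}). To our knowledge, that formula and the resulting count are new, as is the quantization with dynamical dyons on general $M$. Signs and standard facts are collected in an appendix.

\section{String variables on a closed manifold}\label{s:string}

Let $C\subset M^N$ be the space of distinct positions $X_a$, with local coordinates $X^I$ and mass metric $m_{IJ}$. The core of dyon $a$ is the open ball of radius $r_a(X)$ about $X_a$. The radius is smooth and positive, and it is smaller than both the injectivity radius and half the distance to any other dyon. We may take it constant when the other dyons are far away. The cores sweep out disjoint tubes $U_a\subset C\times M$.

As in \cite{Freed}, we describe a source by a smooth Poincar\'e dual. Let $\Theta_a$ be a Thom form of $U_a$, that is, a closed 3-form on $C\times M$ supported in $U_a$ with unit integral over $M$. For example, we can frame $TM$ and pull back a unit bump 3-form on the unit ball by $r_a^{-1}\exp_{X_a}^{-1}$. We expand the $\R^2$-valued total source in forms on $M$,
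\begin{equation}
\J=\sum_a\gamma_a\Theta_a=\rho-dX^I\w j_I+\tfrac12dX^I\w dX^J\w k_{IJ}+\tfrac16dX^I\w dX^J\w dX^K\,l_{IJK}\ .
\end{equation}
Because $\J$ is closed,
\begin{equation}\label{closed}
\del_I\rho+dj_I=0\ ,\qquad \del_Ij_J-\del_Jj_I=dk_{IJ}\ ,\qquad \del_Ik_{JK}+\text{cyclic}=dl_{IJK}\ .
\end{equation}

The field is the pair of 2-forms $\F=(\star E,B)$. For a pair $\alpha$ of 1-forms we write $\F[\alpha]=\int_M\br{\alpha\w\F}$. The equations we wish to obtain are
\begin{gather}
d\F=\rho\ ,\qquad \E\equiv\dot\F+\dot X^Ij_I-\varepsilon\,d{\star}\F=0\ ,\label{maxwell}\\
m_{IJ}\nabla_{\dot X}\dot X^J=(j_I,\F)+\dot X^J\F[k_{IJ}]\ .\label{lorentz}
\end{gather}
A rigid core of profile $\varphi$ in flat space has $j_i=\gamma\varphi\,{\star}dx^i$ and $k_{ij}=\gamma\varphi\,\epsilon_{ijk}dx^k$. The right side of (\ref{lorentz}) is then $e(\vec E+\vec v\times\vec B)+g(\vec B-\vec v\times\vec E)$ averaged over the core.

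By a \emph{string} we mean smooth $\R^2$-valued forms $\G$ and $\K_I$ on $M$, of degrees two and one, which depend on a point of $C$ or of a connected cover of $C$ and obey
\begin{equation}\label{string}
d\G=\rho\ ,\qquad \del_I\G+j_I=d\K_I\ .
\end{equation}
They are the spatial and temporal parts of Dirac's worldsheet current. The separation of variables is
\begin{equation}
\F=\G(X)+f\ ,\qquad f=dA\ ,
\end{equation}
where $A$ is a globally defined pair of 1-forms.

This definition includes the straight string. For one rigid core in flat space, put $\delta X=X-X_*$ and $X_\sigma=X_*+\sigma\,\delta X$, and let $\G_*$ be the field of a reference core at $X_*$. By (\ref{closed}),
\begin{equation}
\G=\G_*-\int_0^1d\sigma\,\delta X^Jj_J(X_\sigma)\ ,\qquad \K_I=-\int_0^1d\sigma\,\sigma\,\delta X^Jk_{IJ}(X_\sigma)
\end{equation}
solve (\ref{string}). For a point monopole, $\G-\G_*$ and $-\dot X^I\K_I$ are the string terms in $\vec B$ and $\vec E$ found in \cite{CF}. They are the magnetic analogs of the Power--Zienau--Woolley polarization and magnetization \cite{PZW}.

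We now solve (\ref{string}) on $M$. Let $h_I$ be the harmonic part of $j_I$. The second equation of (\ref{closed}) shows that $h=h_IdX^I$ is a closed 1-form on $C$. For a loop $c=(c_1,\dots,c_N)$ in $C$ and a closed 1-form $y$ on $M$, the Thom property gives
\begin{equation}\label{monodromy}
\oint_c\int_My\w h=\sum_a\gamma_a\oint_{c_a}y\ .
\end{equation}
Define the \emph{flux cover} $\Ct\to C$ by letting a loop close precisely when $\sum_a\gamma_a[c_a]=0$ in $\R^2\otimes H_1(M;\R)$. Fix a base point $\tilde X_0$ over $X_0\in C$ and a harmonic initial flux $\Phi_0$. Then
\begin{equation}\label{coulomb}
\G=d^\dagger\Delta^{-1}\rho+\Phi_0-\int_{\tilde X_0}^{\tilde X}h\ ,\qquad \K_I=d^\dagger\Delta^{-1}j_I
\end{equation}
is single valued on $\Ct$. The first equation of (\ref{string}) holds by neutrality. The second holds because $\del_I\G+j_I$ is closed and has no harmonic part. We call (\ref{coulomb}) the Coulomb string.

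Conversely, the harmonic part of any string has derivative $-h_I$, so every string lives on $\Ct$ or on a cover of it. The Hodge decomposition then shows that it differs from a Coulomb string by
\begin{equation}\label{shift}
\G\to\G+d\xi(X)\ ,\qquad \K_I\to\K_I+\del_I\xi+\text{closed}\ .
\end{equation}
If $b_1=0$, then $\Ct=C$. If $b_1>0$, moving one dyon around a loop of infinite order in homology makes (\ref{monodromy}) nonzero for some $y$, so no string is single valued on $C$.

\section{The string without the veto}\label{s:action}

Introduce the antisymmetric form
\begin{equation}
\omega(\alpha,\beta)=\int_M\br{d\alpha\w\beta}=\int_M\br{\alpha\w d\beta}\ ,
\end{equation}
which vanishes if either argument is closed. Since $\del_I\K_J-\del_J\K_I-k_{IJ}$ is closed by (\ref{closed}) and (\ref{string}), we may replace $\del_I\K_J-\del_J\K_I$ by $k_{IJ}$ inside $\omega$ or $f[\,\cdot\,]$.

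Every string determines a 2-form $\Omega=\frac12\Omega_{IJ}dX^I\w dX^J$ on $\Ct$, with
\begin{equation}\label{Omega}
\Omega_{IJ}=\int_M\br{k_{IJ}\w\G}-\omega(\K_I,\K_J)\ .
\end{equation}
This form is closed. To see it, sum $\del_I\Omega_{JK}$ over cyclic permutations. The derivative of $k_{JK}$ gives $\int\br{dl_{IJK}\w\G}=-\int\br{l_{IJK},\rho}$. The derivative of $\G$ gives the cyclic sum of $\omega(k_{JK},\K_I)-\int\br{k_{JK}\w j_I}$. The last term of (\ref{Omega}) gives the cyclic sum of $-\omega(k_{JK},\K_I)$. Hence
\begin{equation}\label{jacobi}
\del_I\Omega_{JK}+\text{cyclic}=-\int_M\Big(\br{l_{IJK},\rho}+\big[\br{k_{JK}\w j_I}+\text{cyclic}\big]\Big)=0\ .
\end{equation}
The integrand vanishes pointwise, because at any point all components of $\J$ are proportional to a single $\gamma_a$. This is why the cores are kept disjoint. For overlapping sources, (\ref{jacobi}) is the familiar violation of the Jacobi identity \cite{Jackiw,HM}.

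Locally we can therefore write $\Omega_{IJ}=\del_Ia_J-\del_Ja_I$. We take
\begin{equation}\label{L}
L=\tfrac12m_{IJ}\dot X^I\dot X^J+a_I\dot X^I+\omega\big(\tfrac12\dot A+\dot X^I\K_I,\,A\big)-\tfrac12(\F,\F)\ .
\end{equation}
Its free photon part is the duality-symmetric Lagrangian of \cite{DT,DGHT}. The local choices of $a$ change $L$ only by a total derivative, as in \cite{WuYang}.

The Gauss laws hold identically. By (\ref{string}), $\E=d\dot A+\dot X^Id\K_I-\varepsilon\,d{\star}\F$. Up to a total derivative, varying $A$ gives
\begin{equation}
\delta L=\omega(\dot A+\dot X^I\K_I,\delta A)-(d\,\delta A,\F)=-\int_M\br{\delta A\w\E}\ ,
\end{equation}
which yields the remaining Maxwell equations.

Varying $X^I$ gives three contributions to the force. The term in $a$ gives $\Omega_{IJ}\dot X^J$. The term in $\K$ gives $\dot X^Jf[k_{IJ}]-\omega(\K_I,\dot A)$. The energy gives $-(\del_I\G,\F)=(j_I,\F)+\int\br{\K_I\w\varepsilon\,d{\star}\F}$. Their sum is
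\begin{equation}
m_{IJ}\nabla_{\dot X}\dot X^J=(j_I,\F)+\dot X^J\F[k_{IJ}]-\int_M\br{\K_I\w\E}\ .
\end{equation}
In \cite{CF}, the analogous string term multiplies the source-free Maxwell equation, so it survives whenever a charge meets the string. Here it multiplies the full equation $\E$ and always vanishes on shell. We obtain (\ref{lorentz}) wherever the string may lie, which completes the proof of result 1.

\section{Quantizing the string variables}\label{s:quant}

We represent $f$ on the photon Fock space, with $[f[\alpha],f[\beta]]=i\omega(\alpha,\beta)$ and free Hamiltonian $H_0$. The field $\F$ and the kinetic momenta $\pi_I$ should obey
\begin{equation}\label{algebra}
[\F[\alpha],\F[\beta]]=i\omega(\alpha,\beta)\ ,\qquad i[\pi_I,\F[\alpha]]=-\int_M\br{\alpha\w j_I}\ ,\qquad [\pi_I,\pi_J]=i\F[k_{IJ}]
\end{equation}
for fixed $\alpha$ and $\beta$. These relations make no reference to a string.

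A \emph{quantization} consists of a string on $\Ct$ and a Hermitian vector bundle $V\to\Ct$ of finite rank with unitary connection $\nabla$, such that
\begin{equation}\label{ops}
\F=\G+f\ ,\qquad \pi_I=-i\nabla_I-f[\K_I]
\end{equation}
satisfy (\ref{algebra}) on $L^2(\Ct;V)\otimes\text{Fock}$. The rank of $V$ is the number of components of the wavefunction.\footnote{A larger cover of $C$ only relabels components as sheets, since $V$ can be pushed forward to $\Ct$.} The form of $\pi_I$ is dictated by (\ref{algebra}): the second relation says that $\pi_I+f[\K_I]$ commutes with the photon field, which acts irreducibly on Fock space. All commutators are computed on the dense invariant domain $\mathcal D$ described in the appendix.

The first relation in (\ref{algebra}) is automatic. So is the second, since
\begin{equation}
i[\pi_I,\F[\alpha]]=\int_M\br{\alpha\w\del_I\G}+\omega(\K_I,\alpha)=\int_M\br{\alpha\w(\del_I\G-d\K_I)}\ .
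\end{equation}
For the third, we find
\begin{equation}
[\pi_I,\pi_J]=-[\nabla_I,\nabla_J]+if[k_{IJ}]+i\omega(\K_I,\K_J)\ .
\end{equation}
Therefore (\ref{ops}) is a quantization if and only if $V$ has the scalar curvature
\begin{equation}\label{curv}
[\nabla_I,\nabla_J]=-i\Omega_{IJ}\,\mathbf 1\ .
\end{equation}

In local coordinates with unit volume density, the Hamiltonian is
\begin{equation}\label{H}
H=\tfrac12\pi_Im^{IJ}\pi_J+H_0+(\G,f)+\tfrac12(\G,\G)\ .
\end{equation}
The last three terms are the normal ordered field energy $\frac12(\F,\F)$.

The change of string (\ref{shift}) is implemented by the unitary operator $\exp(if[\xi(X)])$, which preserves $\mathcal D$. Conjugation by it sends $f$ to $f+d\xi$. It sends $\pi_I$ to $\pi_I-f[\del_I\xi]$ plus a globally defined real 1-form on $\Ct$, which we absorb into $\nabla$. It thus carries a quantization and its Hamiltonian to a quantization and Hamiltonian for the new string, with the same $V$.

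For the Coulomb string $(\G,f)=0$, so $H$ is manifestly symmetric and nonnegative on $\mathcal D$. The same then holds for every string. The Friedrichs extension \cite{RS} is a nonnegative self-adjoint operator, and it respects the unitary equivalence just found. No boundary condition is imposed on the string.

Finally, writing $w_I=\int\br{\alpha\w j_I}$, the algebra (\ref{algebra}) gives on $\mathcal D$
\begin{align}
i[H,\F[\alpha]]&=\int_M\br{\alpha\w\varepsilon\,d{\star}\F}-\tfrac12\big(\pi_Im^{IJ}w_J+w_Im^{IJ}\pi_J\big)\ ,\\
i[H,\pi_I]&=(j_I,\F)+\tfrac12\big(\pi_Jm^{JK}\F[k_{IK}]+\F[k_{IJ}]m^{JK}\pi_K\big)-\tfrac12\pi_J(\del_Im^{JK})\pi_K\ .
\end{align}
These are (\ref{maxwell}) and (\ref{lorentz}), symmetrically ordered. It remains to decide when (\ref{curv}) has a solution, and of what rank.

\section{The linking form from the string}\label{s:periods}

Solutions of (\ref{curv}) are controlled by the periods of $\Omega$, which we will express as linking numbers in five dimensions. Let $\Lambda\subset\R^2$ be the group generated by the charges. Choose oriented surfaces $\Sigma_r\subset M$ that miss the closed cores at $X_0$, with Thom forms $y^r$ that vanish on those cores and form a basis of $H^1(M;\Z)$.

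\subsection{A five-dimensional integral}

Map a closed, connected, oriented surface $S$ smoothly into $\Ct$, and pull everything back to $W=S\times M$. Let $z^1,z^2$ be local coordinates on $S$ and $\dd$ the exterior derivative on $W$. Assemble the string into the 2-form
\begin{equation}
G=\G+dz^i\w\K_i+dz^1\w dz^2\,w\ ,
\end{equation}
whose last component is arbitrary. By (\ref{string}),
\begin{equation}
\eta\equiv\J-\dd G=dz^1\w dz^2\w\eta_0\ ,\qquad \eta_0=k_{12}-\del_1\K_2+\del_2\K_1-dw\ ,
\end{equation}
and $\eta_0$ is closed on $M$. The coefficient of $dz^1\w dz^2$ in $\br{\dd G\w G}$ is
\begin{equation}
\br{d\G,w}+\br{(\del_1\G-d\K_1)\w\K_2}-\br{(\del_2\G-d\K_2)\w\K_1}+\br{(k_{12}-\eta_0)\w\G}\ .
\end{equation}
After integration by parts over $W$, the terms in $d\G$ and $\del_i\G$ add up to a second copy of the last term. The terms in $d\K_i$ give $-2\omega(\K_1,\K_2)$. Comparing with (\ref{Omega}),
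\begin{equation}\label{five}
\int_S\Omega=Q(G)+\int_W\br{\eta\w G}\ ,\qquad Q(G)=\tfrac12\int_W\br{\dd G\w G}\ .
\end{equation}
We note that $Q(G+G')=Q(G)+\int\br{\dd G\w G'}+Q(G')$, and that $Q(G)$ depends only on $\dd G$.

The closed 1-form $\int_S\eta$ on $M$ is cohomologous to $\int_S\J$, which is Poincar\'e dual to $\pm\sum_a\gamma_a[X_a(S)]$. Its class is therefore that of $y=\sum_r\nu_ry^r$ for some $\nu_r\in\Lambda$. Since $\Omega$ is closed, we may deform the map so that a disc $S_0\subset S$ is sent to $\tilde X_0$. Let $s$ be a unit bump 2-form in $S_0$. When $y=0$, neither $s$ nor the deformation is needed.

We can now arrange that $\eta=s\w y$. Write $\int_S\eta=y+d\chi$. Then $\eta-s\w(y+d\chi)$ is a top form on $S$ with zero integral, taking values in closed 1-forms on $M$. The Green operator of $S$ expresses it as $\dd\beta$, where $\beta$ is a 1-form on $S$ with values in closed 1-forms. The replacement $G\to G+\beta+s\chi$ changes only $w$ and the closed part of $\K_i$, so it leaves $\Omega$ unchanged. We arrive at
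\begin{equation}\label{five2}
\int_S\Omega=Q(G)+\sum_r\Big\langle\nu_r,\int_My^r\w\G(\tilde X_0)\Big\rangle\ ,\qquad \dd G=\J-s\w y\ .
\end{equation}

The value of $Q(G)$ does not depend on the core profiles. Over $S$, a framing of $M$ identifies the tube $U_a$ with $S\times B^3$. Two Thom forms of this tube differ by $\dd\zeta_a$, with $\zeta_a$ compactly supported in $U_a$. Changing the profile thus adds $\gamma_a\zeta_a$ to $G$. On $U_a$ we have $s\w y=0$, so $\dd G$ is proportional to $\gamma_a$ there. The change in $Q$ is then proportional to $\br{\gamma_a,\gamma_a}=0$.

\subsection{Spheres}

Let dyon $a$ run over a small sphere $S$ around dyon $b$, with all others fixed. This sphere lifts to $\Ct$ and has $y=0$. Choose a ball $O\subset M$ that contains the sphere and $X_b$ but no other dyon. Replace the $\Theta_c$ by thin Thom forms $\tau_c$, independent of $S$ for $c\neq a$, and let $\tau_*$ be a fixed unit bump 3-form in $O$.

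We have $\tau_a-\tau_*=\dd\zeta$ with $\zeta$ compactly supported in $S\times O$. By neutrality, $\gamma_a\tau_*+\sum_{c\neq a}\gamma_c\tau_c=dG_0$ for a form $G_0$ on $M$. Taking $G=G_0+\gamma_a\zeta$, we find
\begin{equation}
Q(G)=\br{\gamma_b,\gamma_a}\int_W\tau_b\w\zeta\ .
\end{equation}
The function $\int_S\zeta$ vanishes near $\del O$, and its differential $\int_S\tau_a$ is a Thom form of the sphere. It therefore equals $\pm1$ on the support of $\tau_b$, and
\begin{equation}\label{sphere}
\int_S\Omega=\pm2\pi D_{ab}\ .
\end{equation}

\subsection{General surfaces}

Suppose now that the $D_{ab}$ are integers and $D\neq0$. Two of the charges are then independent, and pairing with them embeds $\Lambda$ in $(2\pi\Z)^2$. So $\Lambda$ is a lattice, with a basis $u_1,u_2$ such that $\br{u_1,u_2}=2\pi D$. We write
\begin{equation}
\gamma_a=n_a^1u_1+n_a^2u_2\ ,\qquad D_{ab}=D\,(n_a^1n_b^2-n_a^2n_b^1)\ .
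\end{equation}
For a closed loop $c$ in $\Ct$, define
\begin{equation}
t_i(c)=\sum_an_a^i[c_a]\in H_1(M;\Z)\ .
\end{equation}
These classes are torsion, by the definition of $\Ct$. Hence $t_1,t_2\in H^1(\Ct;T)$.

Decompose $G=u_1G_1+u_2G_2$ and $y=u_1y_1+u_2y_2$. Then
\begin{equation}\label{Q12}
Q(G)=2\pi D\int_W\dd G_1\w G_2\ ,\qquad \dd G_i=\sum_an_a^i\tau_a-s\w y_i\ ,
\end{equation}
where we have chosen each $\tau_a$ to be the pullback of a bump form on the factor $B^3$ of $U_a$.

We next separate the supports of $\dd G_1$ and $\dd G_2$. In $\dd G_2$ only, replace $\tau_a$ by the pullback of a bump disjoint from the first, and replace $s$ by a disjoint bump in $S_0$. This adds $\sum_an_a^2\zeta_a'+\beta'\w y_2$ to $G_2$, where $\zeta_a'$ is pulled back from a compactly supported 2-form on $B^3$ and $\beta'$ is a 1-form supported in $S_0$. The integral (\ref{Q12}) is unchanged, for three reasons. First, $\tau_a\w\zeta_a'$ is a 5-form pulled back from $B^3$. Second, $s\w\beta'$ is a 3-form on $S$. Third, $y_1$ and $y_2$ vanish on the tubes over $S_0$, which removes the cross terms.

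Now $\dd G_1$ and $\dd G_2$ are dual to disjoint integral 2-cycles $Z_1$ and $Z_2$ in $W$. Each $Z_i$ consists of the graphs of the maps $X_a:S\to M$ with multiplicities $n_a^i$, together with surfaces $\{\text{point}\}\times\Sigma_r$. Their classes are torsion, since $\dd G_i$ is exact. The integral in (\ref{Q12}) is therefore their rational linking number, up to a fixed sign. Modulo integers, it depends only on their homology classes.

Let $c_r,c_r'$ be a symplectic basis of $H_1(S;\Z)$. In the K\"unneth decomposition of $H_2(W;\Z)$, all torsion lies in $H_1(S)\otimes H_1(M)$, and only the graphs contribute to that summand. The class of a graph is the image of the class of the diagonal of $S\times S$. It follows that
\begin{equation}
[Z_i]=\pm\sum_r\big[c_r\times t_i(c_r')-c_r'\times t_i(c_r)\big]\ ,
\end{equation}
with the same sign for both $i$. If $\theta,\theta'$ are disjoint torsion loops in $M$ and $n\theta'=\del\Sigma$, then $n\,c'\times\theta'$ bounds $\pm c'\times\Sigma$. So $c\times\theta$ and $c'\times\theta'$ have linking number $\pm(c\cdot c')\lambda(\theta,\theta')$, where $\lambda:T\times T\to\mathbb Q/\Z$ is the linking form of $M$. Absorbing the fixed overall sign into $\lambda$, we obtain
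\begin{equation}\label{period}
\int_S\Omega\equiv2\pi D\sum_r\Big[\lambda\big(t_1(c_r),t_2(c_r')\big)-\lambda\big(t_1(c_r'),t_2(c_r)\big)\Big]\pmod{2\pi}\ ,
\end{equation}
provided the flux term in (\ref{five2}) lies in $2\pi\Z$. The sum is the cup product $t_1\cup t_2$, formed with $\lambda$ and evaluated on $S$.

We will use two cases in which the proviso holds. It holds for every $S$ if
\begin{equation}\label{fluxq}
\int_My^r\w\G(\tilde X_0)\in\Lambda\quad\text{for all }r\ ,
\end{equation}
which Poincar\'e duality lets us arrange by the choice of $\Phi_0$. It also holds for every $\Phi_0$ if $y=0$. In particular, let two different dyons $a$ and $b$ move independently around disjoint loops in classes $\theta,\theta'\in T$. This defines a torus in $\Ct$ with $y=0$, and
\begin{equation}\label{torus}
\int_S\Omega\equiv2\pi D_{ab}\,\lambda(\theta,\theta')\pmod{2\pi}\ .
\end{equation}
These periods can be fractional even though every $D_{ab}$ is an integer.

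\section{The components of the wavefunction}\label{s:count}

\subsection{Necessary conditions}

Suppose that $V$ satisfies (\ref{curv}) and has rank $R$. Because its curvature is scalar, the holonomy around the boundary of a disc is $\exp(i\int\Omega)$ times the identity. Applying this to the two hemispheres of the sphere in (\ref{sphere}) shows that $D_{ab}\in\Z$.

If $D=0$, the lower bounds in result 3 are trivial, so let $D\neq0$. Cut the torus in (\ref{torus}) open into a square. The holonomies along its two sides then have group commutator $\exp[2\pi iD_{ab}\lambda(\theta,\theta')]$, up to an overall choice of orientation. Taking determinants gives $RD_{ab}\lambda(\theta,\theta')\in\Z$ for all $a,b,\theta,\theta'$. Since $\lambda$ is nondegenerate, $RD\theta=0$ for every $\theta\in T$. Thus $R$ is a multiple of the exponent of $DT$.

Call $V$ \emph{Abelian} if, for each $a$, the holonomies along based loops of $\Ct$ in which only dyon $a$ moves commute with one another. This property is expected of the Wilson--'t Hooft lines of a single charge. It excludes, for instance, coupling one dyon to an extra flat non-Abelian gauge field.

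Let $T'=T/\{\theta:D\theta=0\}$, which is isomorphic to $DT$. The form $D\lambda$ descends to a nondegenerate pairing on $T'$. For each dyon, choose based loops representing a set of generators of $T$, with the loops of different dyons disjoint. Consider words in the corresponding holonomies. If $V$ is Abelian, two words in which the dyons traverse total classes $\theta_a$ and $\theta_a'$ have commutator
\begin{equation}\label{comm}
\exp\Big[2\pi i\sum_{a,b}D_{ab}\lambda(\theta_a,\theta_b')\Big]=\exp\Big(2\pi iD\big[\lambda(t_1,t_2')-\lambda(t_2,t_1')\big]\Big)\ ,
\end{equation}
where $t_i=\sum_an_a^i\theta_a$ and likewise for $t_i'$. The pair $(t_1,t_2)$ takes every value in $T'\times T'$, because the charges generate $\Lambda$. The commutator (\ref{comm}) is nondegenerate on that group.

Decompose the fiber of $V$ into subspaces that are irreducible under these unitary words. On one such subspace, words whose class in $T'\times T'$ vanishes are central and hence scalar. Up to phases there are therefore $|T'|^2$ words, and by irreducibility they span the full matrix algebra. A word of nonzero class is conjugate to a nontrivial multiple of itself, so it is traceless. Words of different classes are thus orthogonal in the trace inner product. The subspace has dimension $|T'|$, and $R$ is a multiple of $|T'|=|DT|$.

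\subsection{Construction}

Let all $D_{ab}$ be integers. If $D=0$, the charges lie on one line in $\R^2$. The Coulomb string with $\Phi_0=0$ takes its values in that line, so $\Omega=0$ and the trivial line bundle solves (\ref{curv}).

If $D\neq0$, choose $\Phi_0$ to satisfy (\ref{fluxq}). For $t=(t_1,t_2)\in T\times T$, define a unitary operator on functions $\psi:T'\to\mathbb C$ by
\begin{equation}
\big(P(t)\psi\big)(\theta)=e^{2\pi iD\lambda(\theta,t_2)}\psi(\theta+t_1)\ .
\end{equation}
These operators obey
\begin{equation}\label{proj}
P(t)P(t')=b(t,t')P(t+t')\ ,\qquad b(t,t')=e^{2\pi iD\lambda(t_1,t_2')}\ .
\end{equation}

Take a good open cover of $\Ct$, labeled by $\mu,\nu,\kappa$. Choose potentials $a_\mu$ for $\Omega$ and functions $\phi_{\mu\nu}$ with $a_\mu-a_\nu=d\phi_{\mu\nu}$. Represent $(t_1,t_2)$ by a \v Cech cocycle $t_{\mu\nu}$ with values in $T\times T$, and set
\begin{equation}
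g_{\mu\nu}=e^{i\phi_{\mu\nu}}P(t_{\mu\nu})\ .
\end{equation}
On triple overlaps,
\begin{equation}
g_{\mu\nu}g_{\nu\kappa}g_{\mu\kappa}^{-1}=e^{i(\phi_{\mu\nu}+\phi_{\nu\kappa}-\phi_{\mu\kappa})}\,b(t_{\mu\nu},t_{\nu\kappa})\ .
\end{equation}
Both factors are constant $U(1)$ cocycles. The first represents the exponentiated periods of $\Omega$, up to a conventional sign. The second represents $\exp(2\pi iD\,t_1\cup t_2)$.

A class in $H^2(\Ct;U(1))$ is determined by its values on closed oriented surfaces. By (\ref{period}), the two classes are therefore equal or mutually inverse. Replacing $P$ by its complex conjugate if necessary, we make them mutually inverse. Their product is then a coboundary, which we remove by adding constants to the $\phi_{\mu\nu}$.

The $g_{\mu\nu}$ are now the transition functions of a bundle $V$ of rank $|DT|$. The local expressions $\nabla=d-ia_\mu$ patch together and satisfy (\ref{curv}). Up to a phase, and possibly inversion or conjugation, the holonomy along a loop $c$ is $P(t(c))$. For loops of dyon $a$ alone, $t(c)=(n_a^1\theta,n_a^2\theta)$. These operators commute by (\ref{proj}) and the symmetry of $\lambda$, so $V$ is Abelian. This proves results 2 and 3.

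\section{Applications}

The simplest form of the separation sought in \cite{CF} has a single-valued string and a scalar wavefunction on $C$, together with the photons. For integer pairings, we have shown that it exists if and only if $b_1=0$ and $DT=0$. When $D\neq0$, these conditions combine into
\begin{equation}
D\,H_1(M;\Z)=0\ .
\end{equation}
With the minimal pairing $D=1$, space must be an integral homology sphere. The separation works in this form on $S^3$ and on the Poincar\'e sphere. It fails on the three-torus, where carrying a monopole around a cycle changes the magnetic flux, and on $\mathbb{RP}^3$, where no line bundle has the required curvature. The construction above handles all of these cases.

On a lens space $L(p,q)$, the group $T=\Z_p$ is cyclic, so the exponent and the order of $DT$ agree. With no Abelian hypothesis, the least number of components is
\begin{equation}
R_{\min}=\frac{p}{\gcd(p,D)}\ .
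\end{equation}
Consider three dyons of charges $(e,0)$, $(0,g)$ and $(-e,-g)$. The theory is consistent whenever $eg\in2\pi\Z$, but a scalar wavefunction requires $eg\in2\pi p\Z$. For $eg=2\pi$, carry the charge and the monopole around disjoint generating loops. The two holonomies of $V$ commute only up to a primitive $p$th root of unity. A similar mechanism gives anyons on a torus multicomponent wavefunctions \cite{Einarsson}.

For $D=1$, the operators (\ref{proj}) form the Heisenberg representation of torsion fluxes in \cite{FMS}. There it arises from quantizing $U(1)$ connections. Our only input was the algebra (\ref{algebra}) of real fields and particle momenta, so for Abelian quantizations the torsion sector is forced by the Lorentz force law. For general $D$, the count $|DT|$ says how much of that sector the particles require.

We have kept the particles nonrelativistic and their cores finite. The cores serve as an ultraviolet regulator, and their shrinking during close encounters contributes a short-range force to (\ref{lorentz}). We do not construct a point-particle or Lorentz-invariant limit of $H$. The quantization condition and the number of components, however, are the same for every choice of cores and every metric.

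\appendix*
\section{Conventions}

We use Heaviside--Lorentz units with $\hbar=c=1$. On $\R^2$ we set $\varepsilon(x_1,x_2)=(x_2,-x_1)$ and $\br{u,v}=u\cdot\varepsilon v$. For $\R^2$-valued forms, $\br{\alpha\w\beta}=\alpha_1\w\beta_2-\alpha_2\w\beta_1$ and $(\alpha,\beta)=\int_M(\alpha_1\w\star\beta_1+\alpha_2\w\star\beta_2)$. The Hodge star and the Green operator $\Delta^{-1}$ are those of $M$. Differentials on $C$ or $S$ stand to the left of forms on $M$, and $W=S\times M$ has the product orientation.

Let $v_n$ be real orthonormal coexact 1-forms with $\star dv_n=\kappa_nv_n$. The photon field is $f=\sum_n(p_n,q_n)\,{\star}v_n$ with $[p_n,q_m]=i\kappa_n\delta_{nm}$, and $H_0=\frac12\sum_n{:}\,p_n^2+q_n^2\,{:}$. The $\kappa_n$ are nonzero and grow polynomially, while a smooth $\alpha$ has rapidly decreasing mode coefficients. Hence $f[\alpha]$ and $e^{if[\alpha]}$ preserve the space $\mathcal D_0=\bigcap_k\mathrm{Dom}\,H_0^k$ and depend smoothly on $\alpha$ there. The domain $\mathcal D$ consists of the smooth, compactly supported sections of $V\otimes\mathcal D_0$ over $\Ct$.

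We use the following standard topological facts \cite{BT,Bredon}. A closed oriented three-manifold is parallelizable. For a closed connected surface $S$, integration over $B^3$ gives $H^3_c(S\times B^3;\R)\cong\R$. In a closed oriented manifold, disjoint cycles $Z,Z'$ of torsion class whose dimensions sum to one less than the ambient dimension have linking number $(Z\cdot Y)/n$, where $nZ'=\del Y$. Up to a fixed sign, this is the integral of a Thom form of $Z$ against a primitive of a Thom form of $Z'$, and modulo $\Z$ it depends only on the homology classes. In three dimensions, the resulting form $\lambda$ on $T$ is symmetric and nondegenerate. Finally, for any manifold $Y$, we have $H^2(Y;U(1))=\mathrm{Hom}(H_2(Y;\Z),U(1))$, and $H_2(Y;\Z)$ is generated by maps of closed oriented surfaces.

\end{document}
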